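# The spectral law of sparse random matrices: almost sure convergence and general independent entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sah, Sahasrabudhe and Sawhney proved that the eigenvalue distribution of an iid Bernoulli$(d/n)$ matrix converges in probability, and left almost sure convergence open. We prove almost sure convergence, with failure probability smaller than every power of $n$. We also obtain the two least singular value estimates they asked for. Finally, we extend convergence in probability to non-identically distributed, arbitrarily centred independent entries, assuming a logarithmic moment bound, a weak non-degeneracy condition and convergence of the shifted singular value distributions.

## 1. Introduction

For an $n\times n$ matrix $B$, let $\mu_B$ and $\nu_B$ be the empirical measures of its eigenvalues and of its singular values $s_1\ge\dots\ge s_n$. Let $A_n=A_n(d)$ have iid $\mathrm{Ber}(d/n)$ entries.

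### Known results

Sah, Sahasrabudhe and Sawhney [SSS] proved that $\mu_{A_n}$ converges in probability to a deterministic measure $\mu_d$. For $d>1$ and almost every $z$, their argument gives $s_n(A_n-z)\ge\exp(-n^{1/2+o(1)})$ with probability $1-(\log n)^{-\Omega(1)}$. They asked about almost sure convergence. They also asked about least singular value bounds with failure probability $n^{-\Omega(1)}$, or of size $\exp(-(\log n)^{O(1)})$. They remarked that their proof adapts to light-tailed iid weights.

Since then, Coste and Zhu [CZ] have determined the outer radius of $\mu_d$. He and Huang [HH] have proved the oriented Kesten–McKay law for random regular digraphs, again in probability.

Other regimes are covered by the circular law [TV, RT], its heavy-tailed analogue [BC, §6], and the variance-profile theorem of Han and Song [HS]. Arbitrary matrices are known to be regularized by dense Gaussian noise [Sn], and by sparse Gaussian noise with a growing number of entries per row [SSZ]. To my knowledge, the results below are new.

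### New results

**Theorem 1.** For every $d>0$, every bounded continuous $f$, and all $\varepsilon,K>0$,
$$\mathbb P\Big(\Big|\int f\,d\mu_{A_n}-\int f\,d\mu_d\Big|>\varepsilon\Big)=O(n^{-K}).$$
In particular, $\mu_{A_n}\to\mu_d$ almost surely, under any coupling of the matrices $A_n$.

Let $\mathcal Z(C_0)$ be the set of $z$ with $|z|\le C_0$ such that $|g(z)|\ge e^{-C_0D^3}$ whenever $D\ge1$ and $0\ne g\in\mathbb Z[x]$ has degree at most $D$ and coefficients bounded by $e^D$. For given $D$, these polynomials have $e^{O(D^2)}$ roots in total. By Borel–Cantelli, almost every $z$ therefore lies in some $\mathcal Z(C_0)$.

**Theorem 2.** Let $d>1$ and $C_0,K>0$. Uniformly in $z\in\mathcal Z(C_0)$ and $(\log n)^{100}\le t\le n$,
$$\mathbb P\big(s_n(A_n-z)\le e^{-t}\big)=O(t^{-K}).$$

Now let $Y=Y_n$ have independent complex entries and rows $R_i$, and let $Y'$ be an independent copy. For constants $\kappa,\tau\in(0,1]$ and $K$, assume
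$$\mathbb P(|Y_{ij}-Y'_{ij}|\ge\tau)\ge\kappa/n\quad\text{for all }i,j,\tag{N}$$
$$\frac1n\sum_i\mathbb E\log^2(e+\|R_i\|^2)\le K.\tag{M}$$
These conditions allow the addition of any deterministic matrix of bounded norm.

**Theorem 3.** Under (N) and (M), for every disc $\mathbb D$,
$$\lim_{\eta\to0}\limsup_{n\to\infty}\ \mathbb E\int_{\mathbb D}\frac1n\sum_i\log\Big(1+\frac{\eta^2}{s_i(Y_n-z)^2}\Big)\,dz=0.$$
Consequently, suppose that $\nu_{Y_n-z}$ converges in probability to a deterministic $\nu_z$ for almost every $z$. Then $\mu_{Y_n}$ converges in probability to the probability measure $\frac1{2\pi}\Delta U$, where $U(z)=\int\log s\,d\nu_z(s)$.

**Corollary 4.** Let $w:[0,1]^2\to(0,\infty)$ be almost everywhere continuous and bounded away from $0$ and $\infty$. Let $\xi\not\equiv0$ be a complex random variable with $\mathbb E\log^2(1+|\xi|)<\infty$. Suppose that, independently, $Y_{ij}$ is a copy of $\xi$ with probability $w(i/n,j/n)/n$ and is zero otherwise. Then $\mu_{Y_n}$ converges in probability to a deterministic measure.

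The main theorem of [SSS] is the case $w\equiv d$, $\xi\equiv1$.

**Corollary 5.** Let $M_n$ be deterministic matrices of bounded norm that converge in $*$-moments to an operator $a$. There is a sequence $d_n\to0$ such that $\mu_{M_n+A_n(d_n)}$ converges in probability to the Brown measure of $a$.

Thus adding $1$ to $o(n)$ random entries can replace the Gaussian noise in Śniady's theorem [Sn].

Sections 2–5 prove Theorem 3 and its corollaries. Sections 6–7 prove Theorems 2 and 1. The proof of Theorem 2 uses integrality of the entries, and we claim almost sure convergence only for $A_n$.

### Borrowed ideas

Heavy rows and unique-neighbour expansion come from [SSS]. We also use Bernoulli decompositions [AGKW], pinning as in [CEGHR], and the reduction of invertibility to a single row [RV]. Counting colourings to constrain approximate eigenvectors appears in [BS] and [HH], and [HH] also uses increments of regularized determinants. The last step of Section 6 is modelled on [PP].

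## 2. Preliminaries

Fix a disc $\mathbb D$ centred at $0$, of radius at least $1$, and let $\mathbb D^+$ be its $1$-neighbourhood. In Sections 2–5, an unmarked integral is over $z\in\mathbb D$, and constants may depend on $\mathbb D,\kappa,\tau,K$. Put $\eta=e^{-t}$ and
$$F_t(B)=\log\det(B^*B+\eta^2),\qquad \mathcal D_t=F_{3t/4}-F_t\ge0,\qquad \Lambda(B)^2=\frac1n\sum_i\log^2(e+s_i^2).$$
We allow $t=\infty$ in $F_t$. Since $\log^2(e+x)$ is concave, (M) implies $\mathbb E\Lambda(Y)^2\le K$.

Any $k$ of the numbers $\log(1+s_i^2)$ have sum at most $\Lambda\sqrt{kn}$. By interlacing, if $\operatorname{rank}(B-B')\le k$, then
$$|F_t(B)-F_t(B')|\le3kt+\frac nt\big(\Lambda(B)^2+\Lambda(B')^2\big).\tag{1}$$

Let $Z$ be a diagonal $0/1$ matrix with at most $k$ zeros, and let $L(z)$ be $(B-z)Z$ or $Z(B-z)$. Then, with $0\cdot\infty=0$,
$$\|F_t(L(\cdot))\|_{L^2(\mathbb D^+)}\le C(n\Lambda(B)+kt).\tag{2}$$
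Indeed, $F_t(L)\le Cn\Lambda(B)$. Also $F_t(L)\ge-2kt+2\log|\det(B_0-z)|$ for a principal submatrix $B_0$, and the functions $\log^-|z-\lambda|$ are bounded in $L^2$ uniformly in $\lambda$.

**Lemma 6.** Let $q=\kappa/(10n)$. Then $Y$ has the law of $Y^q$, where
$$Y^p_{ij}=M_{ij}+b^p_{ij}x_{ij},\qquad b^p_{ij}=\mathbf 1\{U_{ij}\le p\}.$$
Here the $U_{ij}$ are uniform on $[0,1]$, all the $U_{ij}$ and all the pairs $(M_{ij},x_{ij})$ are independent, and $|x_{ij}|\ge\tau/4$. For $p\le q$, the matrix $Y^p$ satisfies (M) with constant $2K$.

*Proof.* Let $\mu$ be the law of an entry. Its real or imaginary part $\zeta$ satisfies $\mathbb P(|\zeta-\zeta'|\ge\tau/2)\ge5q$. Hence the $q$-quantile $a_-$ and the $(1-q)$-quantile $a_+$ of $\zeta$ satisfy $a_+-a_-\ge\tau/2$.

Let $\alpha_-$ and $\alpha_+$ be $\mu$ conditioned on $\zeta\le a_-$ and on $\zeta\ge a_+$. Put $E=\{\zeta>(a_-+a_+)/2\}$ and
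$$\lambda=\frac{\mu(E)-q}{1-2q},\qquad\mu_1=\lambda\alpha_-+(1-\lambda)\alpha_+,\qquad\mu_0=\frac{\mu-q\mu_1}{1-q}.$$
Then $\mu_0,\mu_1$ are probability measures and $\mu_0(E)=\lambda$. Draw $M_{ij}$ from $\mu_0$. Draw $M_{ij}+x_{ij}$ from $\alpha_-$ if $M_{ij}\in E$, and from $\alpha_+$ otherwise. Its law is $\mu_1$, as required.

Finally, each row of $Y^p$ has density at most $(1-q)^{-n}\le2$ with respect to the corresponding row of $Y$. ∎

## 3. Small singular values force spread resolvents

For a matrix $L$, put
$$H=\eta(LL^*+\eta^2)^{-1},\quad H'=\eta(L^*L+\eta^2)^{-1},\quad h_i=H_{ii},\quad h'_j=H'_{jj}.$$
Call $L$ *$(t,\varepsilon)$-spread* if more than $\varepsilon n$ of the $h_i$, and more than $\varepsilon n$ of the $h'_j$, are at least $\eta^{-1/4}$.

**Lemma 7.** Let $L(z)$ be as in (2), with $t\ge1$ and $kt\le n$, and let $0<\varepsilon\le1$. Put $S(z)=\{j:h'_j\ge\eta^{-1/4}\}$ and $\Omega=\{z\in\mathbb D:|S(z)|\le\varepsilon n\}$. Then
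$$\int_\Omega\mathcal D_t(L(z))\,dz\le C\big(n\Lambda(B)\varepsilon^{1/10}+n\eta^{1/4}+kt\big).$$

*Proof.* Let $S$ be the set of $j$ for which $\{z\in\Omega:j\in S(z)\}$ has area greater than $\sqrt\varepsilon$. Then $|S|\le C\sqrt\varepsilon\,n$. Write $1_J$ for the coordinate projection onto $J$. Set $\Lambda=\Lambda(B)$, $\theta=\eta^{3/2}$, $G=L^*L+\eta^2$, and
$$u_0=\log\det G,\qquad u_S=\log\det(G+\theta1_{S^c}),\qquad u=\log\det(G+\theta).$$
Thus $\mathcal D_t\le u-u_0$.

*Step 1: omitting the fixed set $S$ costs little.* Obtain $S'$ from $S$ by removing the zeros of $Z$. Then $u_{S'}-u_S\le2kt$. Let $W$ consist of the rows of $L$ indexed by $S'$. Since $G+\theta1_{S'^c}\ge\theta(W^*W+1_{S'^c})$,
$$\begin{aligned}u-u_{S'}&=\log\det\big(I+\theta[(G+\theta1_{S'^c})^{-1}]_{S'S'}\big)\\&\le\log\frac{\det(W^*W+I)}{\det(W^*W+1_{S'^c})}=\log\det(I+WW^*)-2\log|\det(B_{S'S'}-z)|.\end{aligned}$$
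The first term is at most $C\Lambda\sqrt{n|S|}$. The second has integral at most $C|S|$. Hence
$$\int(u-u_S)\le C(n\Lambda\varepsilon^{1/4}+kt).\tag{3}$$

*Step 2: a subharmonic minorant.* Expand $e^{u_S(z)}=\sum_{J\subset S^c}a_J(z)$, where $a_J=\theta^{|J|}\det G_{J^cJ^c}$. By Cauchy–Binet, $a_J$ is a sum of squared moduli of polynomials, so $\log a_J$ is subharmonic. For $w\in\mathbb D$, let $\mathbb E_w$ denote expectation under $\pi_w(J)=a_J(w)e^{-u_S(w)}$, and put
$$\psi_w(z)=\mathbb E_w\log\big(a_J(z)/\pi_w(J)\big).$$
This function is subharmonic and $\psi_w(w)=u_S(w)$. Jensen's inequality gives $\psi_w\le u_S\le u$.

We always have $\theta(G^{-1})_{jj}\le\eta^{-1/2}$, and this quantity is at most $\eta^{1/4}$ for $j\notin S(z)$. Jacobi's identity and Hadamard's inequality therefore give
$$a_J(z)\le e^{u_0(z)}\eta^{|J|/4-|J\cap S(z)|}.$$
By Jensen's inequality again,
$$\psi_w(z)\le u_0(z)+n\eta^{1/4}+t\,\mathbb E_w|J\cap S(z)|.\tag{4}$$
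Moreover $t\,\mathbb E_w|J|\le\log\mathbb E_w\theta^{-|J|}\le\log\det(G(w)+I)-u_0(w)$. By (2), this has integral at most $Cn\Lambda$.

*Step 3: averaging.* Let $\operatorname{Av}_w$ denote the average over the disc of radius $\rho\le1$ about $w$. Use the sub-mean inequality for $\psi_w$, together with (4) on $\Omega$ and $\psi_w\le u$ elsewhere. Since $J\subset S^c$, we get
$$\operatorname{Av}_w(\mathbf 1_\Omega\mathcal D_t)\le\operatorname{Av}_wu-u_S(w)+n\eta^{1/4}+\rho^{-2}\sqrt\varepsilon\,t\,\mathbb E_w|J|.$$
Integrate over $w\in\mathbb D$. The left side gives at least $\frac14\int_\Omega\mathcal D_t$. The integral of $\operatorname{Av}_wu-u(w)$ is at most the integral of $|u|$ over the $\rho$-neighbourhood of the boundary circle. By (2), that is $O(n\Lambda\sqrt\rho)$. Now use (3) and take $\rho=\varepsilon^{1/5}$. ∎

Apply Lemma 7 to $L=(Y^p-z)Z$ and to its transpose. Outside the two sets $\Omega$ the matrix $L$ is spread, and there we use Cauchy–Schwarz and (2). Removing $Z$ by (1), we obtain
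$$\frac1n\mathbb E\int\mathcal D_t(Y^p-z)\le C\Big(\varepsilon^{1/10}+\frac1t+\frac{kt}n+\Big[\int\mathbb P\big(L\text{ is }(t,\varepsilon)\text{-spread}\big)\Big]^{1/2}\Big).\tag{5}$$
This holds for $t\ge1$ and $kt\le n$, and $Z$ may be random.

## 4. No single scale contributes

We use two classical facts.

* **Kleitman's theorem** [Kl]. Suppose $m$ vectors in a normed space have norm at least $r$. Their uniformly random subset sum lies in a given set of diameter less than $r$ with probability at most $m^{-1/2}$.
* **The $\varepsilon$-net theorem** [BEHW]. Suppose a class of sets has VC dimension at most $v$. Then $m\ge\max(v,8/a)$ iid points miss some member of measure at least $a$ with probability at most $2(2em/v)^v2^{-am/2}$.

**Lemma 8.** For fixed $\varepsilon>0$, we have $\int\mathbb P(Y^p-z\text{ is }(t,\varepsilon)\text{-spread})\to0$ as $\min(t,n)\to\infty$, uniformly in $p\in[q/2,q]$.

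The idea is that if $H'$ is spread, approximate left null vectors are small on rows with many nonzero entries. Those rows form a random sample, so $H$ cannot also be spread.

*Proof.* Choose, in order, $\gamma$ small, an integer $\ell$ large, and $\delta$ small. Put $L=Y^p-z$.

*Construction of the sample.* Let $\pi=\mathrm{Bin}(n,p)$. Let $\mathsf K$ be the Markov kernel that sends $a\le\ell$ to $a+\mathrm{Bin}(\ell,1/2)$ and fixes every $a>\ell$. Define
$$\beta=\pi\big((1-\delta)\mathrm{Id}+\delta\mathsf K\big)^{-1}.$$
It equals $\pi$ outside $\{0,\dots,2\ell\}$ and equals $\pi+O(\delta)$ on this set, where $\pi$ is bounded below. So for small $\delta$ it is a probability law with $\beta\le2\pi$.

Generate a $0/1$ pattern with independent rows, each having a $\beta$-distributed number of ones in uniformly random positions. Call a row *light* if it has at most $\ell$ ones. For each light row, sample a *star*: choose $\ell$ of its zero positions uniformly, and keep each with probability $1/2$. Independently, let $I$ contain each index with probability $\delta$.

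Switching on the stars of the light rows in $I$ gives exactly the law of $b^p$. For $X\subset[n]$, let $Y_X$ be the matrix built from $(M,x)$ with only the stars of rows in $X$ switched on. Thus $Y^p=Y_I$, the family $(Y_X)_X$ is independent of $I$, and $Y_\emptyset$ satisfies (M) with constant $4K$.

*Step 1: $h_i$ is small on most of the sample.* Let $r_i$ be row $i$ of $L$, and let $H^{(i)}\ge H'$ be the matrix $H'$ computed with that row deleted. The Schur complement formula gives
$$1/h_i=\eta+r_iH^{(i)}r_i^*.$$
Take a light $i\in I$ and condition on everything except its star. The matrix $L$ can be spread only if $H^{(i)}_{jj}\ge\eta^{-1/4}$ for more than $\varepsilon n$ indices $j$. In that case, at least $\varepsilon\ell/4$ of the $\ell$ chosen positions are such indices, except with probability $O(1/(\varepsilon\ell))$.

The corresponding vectors $x_{ij}e_j$ have $H^{(i)}$-norm at least $\tau\eta^{-1/8}/4$. By Kleitman's theorem, $h_i>\eta^{1/8}$ then has probability $O((\varepsilon\ell)^{-1/2})$. By Markov's inequality, outside an event of probability $C\gamma^{-1}(\varepsilon\ell)^{-1/2}$, a spread $L$ satisfies
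$$\#\{i\in I\text{ light}:h_i>\eta^{1/8}\}\le\gamma\delta n/2.\tag{6}$$

*Step 2: a large set that the sample nearly misses.* Suppose $L$ is spread and (6) holds. In this step we discard events of $\mathbb P\otimes dz$ measure $o(1)$.

Let $u$ be a centred complex Gaussian vector with covariance $H$. Then $\mathbb E\|u^*L\|^2\le\eta n$, so we may assume $\|u^*L\|\le\sqrt n$. After possibly replacing $u$ by $-u$, we may also assume that $\operatorname{Re}u_i\ge\eta^{-1/10}$ for at least $3\varepsilon n/8$ indices.

Let $X$ consist of the light $i\in I$ for which $|u_i|>1$, or for which row $i$ of $Y_I-Y_\emptyset$ has norm greater than $\eta^{-1/40}$. By (6) and (M), we may assume $|X|\le\gamma\delta n$. Let $c_j$ be the number of stars using column $j$. Since $\mathbb E\sum c_j^2=O_\ell(n)$, we may assume
$$\|u^*(Y_X-z)\|\le\sqrt n+\eta^{-1/40}\Big(\sum_jc_j^2\Big)^{1/2}\le\eta^{-1/20}\sqrt n.$$

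Let $E_X$ be spanned by the left singular vectors of $Y_X-z$ with singular value at most $\eta^{1/40}$. Applying (2) to $F_0-F_\infty$ gives $\mathbb E\int\dim E_\emptyset\le Cn/t$. So we may assume $\dim E_\emptyset\le\gamma\delta n$. By interlacing, $\dim E_X\le2\gamma\delta n$.

The projection $u'$ of $u$ onto $E_X$ satisfies $\|u-u'\|\le\eta^{-3/40}\sqrt n$. Hence $|u_i-u'_i|\le\eta^{-1/10}/4$ for all but $o(n)$ indices. We may assume that at most $2n/\ell$ rows are not light. The set
$$V=\{i\text{ light}:\operatorname{Re}u'_i>\eta^{-1/10}/2\}$$
then has at least $\varepsilon n/4$ elements, whereas $X'=X\cup(V\cap I)$ has at most $2\gamma\delta n$.

*Step 3: such a set is unlikely to exist.* Condition on $M$, $x$, the initial pattern and all the stars, and take a union bound over $X\subset X'$. The sum of the probabilities $\mathbb P(X'\subset I)$ is at most
$$\sum_{s\le2\gamma\delta n}\frac{(2\delta n)^s}{s!}\le e^{C\gamma\log(1/\gamma)\delta n}.$$
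For fixed $X,X'$, the possible sets $V\setminus X'$ are cut out by half-spaces. They form a class of VC dimension at most $2\dim E_X+1\le5\gamma\delta n$. The set $I\setminus X'$, which is independent of the event $X'\subset I$, must miss a member of size at least $\varepsilon n/5$.

By Poissonization, a $\delta$-random set contains $\lceil\delta n/2\rceil$ iid uniform points, except with probability $e^{-c\delta n}$. The $\varepsilon$-net theorem now bounds the total probability by
$$C\exp\big((C\gamma\log(1/\gamma)-c\varepsilon)\delta n\big).$$
The constants here are absolute, so this tends to zero for small $\gamma$.

The upper limit in the lemma is thus at most $C\gamma^{-1}(\varepsilon\ell)^{-1/2}$. Let $\ell\to\infty$. ∎

Define
$$\Phi(s,t)=\mathbb E\int F_t(Y^{q-s/n^2}-z),$$
so that $s$ is the expected number of entries switched off. Lemma 8 and (5), with $k=0$, show that for every fixed $a>1$,
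$$\Phi(s,t)-\Phi(s,at)=o(n)\quad\text{as }\min(t,n)\to\infty,\text{ uniformly in }s\le qn^2/2.\tag{7}$$

## 5. Summing over scales

There are about $\log n$ scales, so we also need a summable estimate.

**Lemma 9.** Let $t$ exceed a large constant.

1. If $1\le m\le qn^2$ and $0\le s'\le s\le m$, then $\Phi(s',t)\ge\Phi(s,t)-C(t\sqrt m+n/t)$.
2. Let $m=\omega n/t$, where $\omega$ exceeds a large constant and $\omega^2\le\min(t,n/t)$. Then some $s\in[0.9m,m]$ satisfies $\Phi(s,3t/4)-\Phi(s,t)\le Cn\omega^{-1/40}$.

*Proof.* For any $L$, put $g=L^*(LL^*+\eta^2)^{-1}$ and $\chi_{ij}=|g_{ji}|^2/(h_ih'_j)$. We have
$$\mathcal H=\begin{pmatrix}\eta&L\\-L^*&\eta\end{pmatrix},\qquad\det\mathcal H=e^{F_t(L)},\qquad\mathcal H^{-1}=\begin{pmatrix}H&-g^*\\g&H'\end{pmatrix}.$$
By the determinant lemma, adding $x$ to $L_{ij}$ multiplies $e^{F_t(L)}$ by
$$\Delta=|1+xg_{ji}|^2+|x|^2h_ih'_j.$$
Cauchy–Schwarz applied to $1=(1+xg_{ji})-xg_{ji}$ gives $\Delta(1+\chi_{ij})\ge1$. Hence
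$$\log\Delta\ge\log^+(|x|^2h_ih'_j)-\log(1+\chi_{ij}).\tag{8}$$

On the other hand, replacing column $j$ of $L$ by zero decouples the index $n+j$ of $\mathcal H$. By the Schur complement formula, it multiplies $h_i$ by exactly $1+\chi_{ij}$.

Let $k=\lceil\sqrt m\rceil$. Choose $r$ uniformly from $\{0,\dots,k-1\}$, let $Z$ erase $r$ iid uniform columns, and put $L=(Y^p-z)Z$. Before any erasure, $h_i\ge\eta/(\eta^2+\|r_i\|^2)$, where $r_i$ is row $i$ of $Y^p-z$. Also $h_i\le1/\eta$ always. Telescoping in $r$ and using (M) therefore gives
$$n^{-2}\sum_{i,j}\mathbb E\log(1+\chi_{ij})\le Ct/k.\tag{9}$$

Let $\widetilde\Phi(s)=\mathbb E\int F_t(L)$ with $p=q-s/n^2$. Differentiating the product measure gives
$$-\widetilde\Phi'(s)=\frac1{(1-p)n^2}\,\mathbb E\int\sum_{i,j:\ b^p_{ij}=0,\ Z_{jj}=1}\log\Delta_{ij},$$
where $\Delta_{ij}$ is $\Delta$ with $x=x_{ij}$. If $L$ is spread, the first term on the right of (8) is at least $t/4$ for $\varepsilon^2n^2$ pairs. The expected proportion of pairs omitted from the sum is $O(k/n)=O(1/k)$. Thus (8) and (9) give
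$$-\widetilde\Phi'(s)\ge\frac{\varepsilon^2t}4\int\mathbb P\big(L\text{ is }(t,\varepsilon)\text{-spread}\big)-\frac{Ct}k.\tag{10}$$
By (1), $|\widetilde\Phi(s)-\Phi(s,t)|\le C(kt+n/t)$. Integrating (10) proves part 1.

In part 2 we have $t\sqrt m\le n\omega^{-1/2}$, so $|\widetilde\Phi|\le Cn$ by (2). Integrating (10) over $[0.9m,m]$ yields an $s$ for which $\int\mathbb P(L\text{ is spread})\le C/(\varepsilon^2\omega)$. Apply (5) with $\varepsilon=\omega^{-1/4}$. ∎

**Proof of Theorem 3.** Fix a large $W$, and let $t_0\ge W^2$. Below, $o(n)$ refers to letting $n\to\infty$ and then $t_0\to\infty$.

Put $t_r=(4/3)^rt_0$, and let $r_*$ be the last index with $t_r\le n/W^2$. For $0\le r\le r_*$, set
$$\omega_r=W(4/3)^{\min(r,r_*-r)/2},\qquad m_r=\omega_rn/t_r.$$
Then $\omega_r^2\le\min(t_r,n/t_r)$ and $m_{r+1}<0.9m_r$. Write $\sigma_r\in[0.9m_r,m_r]$ for the points supplied by Lemma 9(2). They decrease in $r$, so the two parts of the lemma give
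$$\Phi(\sigma_r,t_r)\ge\Phi(\sigma_{r-1},t_{r-1})-Cn\omega_r^{-1/40}.$$
Summing, and using part 1 once more,
$$\Phi(0,t_{r_*})\ge\Phi(\sigma_0,t_0)-CnW^{-1/40}.$$

At the initial scale, (7) and then (1) give
$$\Phi(\sigma_0,t_0)\ge\Phi(\sigma_0,t_0/W^2)-o(n)\ge\Phi(0,t_0/W^2)-Cn/W-o(n).$$
Here we used that the two matrices differ in $\sigma_0\le Wn/t_0$ entries on average.

At the final scale, (7) gives $\Phi(0,Wn)\ge\Phi(0,t_{r_*})-o(n)$. Put $V=F_0-F_\infty=\sum\log(1+s_i^{-2})$. If $V\le Wn$, then $F_{Wn}-F_\infty\le ne^{-Wn}$. Otherwise $F_{Wn}-F_\infty\le V^2/(Wn)$. By (2), $\Phi(0,\infty)\ge\Phi(0,Wn)-Cn/W$.

Altogether,
$$\Phi(0,t_0/W^2)-\Phi(0,\infty)\le CnW^{-1/40}+o(n).$$
Letting $W\to\infty$ proves the first assertion.

For the second, let $U_t(z)=\frac12\int\log(s^2+\eta^2)\,d\nu_z(s)$. By (M) and (2), $F_t(Y_n-z)/(2n)\to U_t$ in $L^1(\mathbb P\otimes dz)$, and $U_t\downarrow U$ in $L^1(\mathbb D)$. The first assertion then gives $\frac1n\log|\det(Y_n-z)|\to U$ in $L^1(\mathbb P\otimes dz)$ on every disc.

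Taking Laplacians gives vague convergence in probability. Weyl's inequality $\int\log^+|\lambda|\,d\mu_Y(\lambda)\le\Lambda(Y)$ gives tightness. ∎

**Proof of Corollary 4.** Condition (N) is clear. Condition (M) follows from $\log(e+\|R_i\|^2)\le1+\sum_j\log(1+|Y_{ij}|^2)$.

Erase all entries of modulus greater than $a$, and then all rows and columns with more than $a$ nonzero entries. The expected rank of this change is $o_{a\to\infty}(1)\,n$, and the resulting matrix has norm at most $a^2$. Its normalized $*$-moments are averages of bounded functions of bounded-radius neighbourhoods. They converge in probability, by the standard local convergence of the graph to a marked multitype Poisson tree. By interlacing, $\nu_{Y_n-z}$ converges, and Theorem 3 applies. ∎

**Proof of Corollary 5.** Let $U,U_t$ be the potentials of $a$, and let $G=\frac1n\log|\det(M_n+A_n(d)-z)|$, with $d\le1$.

The matrix $M_n+A_n(d)$ already has the form in Lemma 6, with $q=d/n$ and $x_{ij}=1$. The proof of Lemma 9(1) applies to this representation with $m=dn$. Together with Theorem 3, it gives $\liminf_n\mathbb E\int G\ge\int U$.

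By (1), with $C$ independent of $d$,
$$\limsup_n\mathbb E\int(G-U)_+\le\int(U_t-U)+C(td+1/t).$$
Taking $t=d^{-1/2}$ gives $\lim_{d\to0}\limsup_n\mathbb E\int|G-U|=0$ on every disc. Choose $d_n$ by a diagonal argument and take Laplacians. ∎

## 6. The least singular value

This section has its own notation. Let $A=A_n(d)$ with $d>1$, and let $n$ be large. Constants may depend on $d,C_0,K$. We write *w.o.p.* for "with probability $1-O(n^{-a})$ for every $a$". Put
$$N_i=\{j:A_{ij}=1\},\qquad\partial B=\{i:N_i\cap B\ne\emptyset\}.$$
Define $\partial^T$ in the same way for $A^T$. All row and column sums are at most $\log n$ w.o.p., and we work on this event.

### 6.1. Three properties of the graph

**Lemma 10** (cf. [SSS, §6]). There is $c_d>0$ such that the following holds w.o.p. Whenever $\log^2n\le|S|\le c_dn$, at least $|S|/\log^2n$ rows $i$ satisfy either $i\in S$ and $N_i\cap S=\emptyset$, or $i\notin S$ and $|N_i\cap S|=1$.

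*Proof.* Take a union bound over $S$ of size $s$ and over the set of rows with the stated property. The failure probability is at most
$$e^{o(s)}\binom ns(ds/n)^se^{-(1-O(c_d))ds}\le\big(de^{1-d+O(c_d)+o(1)}\big)^s.$$
Since $de^{1-d}<1$, we can sum over $s\ge\log^2n$ when $c_d$ is small. ∎

Let $O_R=\partial^R[n]$ be the set of vertices that start a walk of length $R$. Define $O_R^T$ similarly for $A^T$. Put $b_0=1$ and $b_{R+1}=1-e^{-db_R}$. For any $d>0$ and fixed $R,k$, w.o.p.
$$\frac{|O_R|}n=b_R+o(1),\qquad\frac{\#\{i\in O_R^T:|N_i\cap O_R|\ge k\}}n=b_R\,\mathbb P(\mathrm{Poi}(db_R)\ge k)+o(1).\tag{11}$$
The means follow from the Poisson tree approximation. For concentration, first erase the edges at vertices of degree greater than $\log n$. Changing one entry then changes either count by at most $(\log n)^{O(R)}$. Freedman's inequality applies to the entry-exposure martingale, whose total conditional variance is at most $n(\log n)^{O(R)}$.

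**Lemma 11.** For every $k\ge1$ there is $\gamma>0$ such that the following holds w.o.p. Suppose that $|B|,|B'|\ge c_dn$, and that $|B\triangle\partial B|$ and $|B'\triangle\partial^TB'|$ are at most $3\gamma n$. Then at least $10\gamma n$ indices $i\in B'$ have $|N_i\cap B|\ge k$.

*Proof.* Write $o_\gamma(1)$ for quantities tending to zero with $\gamma$. For fixed $B$ of size $bn$, the set $\partial B$ contains each index independently with probability $p_b=1-e^{-db}+o(1)$. Its law depends only on $b$, and a Hamming ball of radius $3\gamma n$ has $e^{o_\gamma(1)n}$ elements. So the expected number of admissible $B$ of size $bn$ is at most
$$e^{o_\gamma(1)n}\,\mathbb P\big(|\mathrm{Bin}(n,p_b)-bn|\le3\gamma n\big).$$
By Hoeffding's inequality, w.o.p. every admissible $B$ has $b=b_*+o_\gamma(1)$. Here $b_*=\lim b_R$ is the positive root of $b=1-e^{-db}$.

A union bound also shows that for each $\varepsilon>0$ there is $\varepsilon'>0$ such that, w.o.p., $|S|\le\varepsilon'n$ implies $|\partial S|\le\varepsilon n$. Following out-neighbours inside $B$ shows that
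$$B\setminus O_R\subset\bigcup_{r<R}\partial^r(B\setminus\partial B).$$
For fixed $R$ we conclude that $|O_R\setminus B|\le(b_R-b_*+o_\gamma(1))n$. The same bound holds for $O_R^T\setminus B'$.

The second proportion in (11) is bounded below independently of $R$. Choose $R$ large and then $\gamma$ small, and discard the indices in $(O_R^T\setminus B')\cup\partial(O_R\setminus B)$. ∎

Given $B$, put $a_i=|N_i\cap B|$. For $x,x'\in\mathbb Z/Q\mathbb Z$, write $x\approx_ix'$ if their cyclic distance is at most $a_i+1$.

**Lemma 12.** For every $\gamma>0$ there are integers $h,Q$ such that the following holds w.o.p. Let $|B|\ge c_dn$, and let $y_0,\dots,y_h:[n]\to\mathbb Z/Q\mathbb Z$ vanish outside $B$. Suppose that

* $(y_0,\dots,y_{h-1})$ takes each value at most $2Q^{-h}|B|$ times on $B$;
* $y_{l+1}(i)\approx_i\sum_{j\in N_i\cap B}y_l(j)$ for all $i$ and all $l<h$.

Let $X$ be the set of $i$ for which some nonempty proper subset $J\subsetneq N_i\cap B$ has $\sum_{j\in J}y_l(j)\approx_i0$ for all $l<h$. Then
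$$|\partial B|+|X|\le|B|+\gamma n.$$

*Proof.* There are at most $8^nQ^{(h+1)b}$ choices of $B$, $y$ and the intended sets $X\subset\partial B$ with $|B|=b$. Fix one.

Given $a_i=a\in[1,\log n]$, reveal the elements of $N_i\cap B$ in random order. The last is uniform among at least $|B|/2$ positions. So the equations for row $i$ hold with probability at most $4(2a+3)^hQ^{-h}$.

If $i\in X$, choose the positions of $J$ in the ordering, in at most $2^a$ ways. Apply the same bound to the last element of $J$, and then to the last element of its complement.

Since $\mathbb E[2^{a_i}(2a_i+3)^{2h}]=O_h(1)$ and the rows are independent, our choice is realized with probability at most $C_h^nQ^{-h(|\partial B|+|X|)}$. The probability of a violation is therefore at most $n(8C_h)^nQ^{n-h\gamma n}$. Take $h=\lceil2/\gamma\rceil$ and $Q\ge16C_h$. ∎

### 6.2. Arithmetic structure of approximate null vectors

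Fix $z\in\mathcal Z(C_0)$ and $t$ as in Theorem 2. Put
$$T=e^{t/3},\qquad D_0=t^{1/10}\ge\log^{10}n.$$
For $\xi\in\mathbb C$, write $\langle\xi\rangle=\operatorname{dist}(\operatorname{Re}\xi,\mathbb Z)$ and $\mathrm e(\xi)=\exp(2\pi i\operatorname{Re}\xi)$. For finite $\Gamma\subset\mathbb C$, define
$$\mathcal N_\Gamma(\theta)=\frac{|\theta|}T+\sum_{a\in\Gamma}\langle\theta a\rangle,\qquad\|\xi\|_\Gamma=\sup_{\theta\ne0}\frac{\langle\theta\xi\rangle}{\mathcal N_\Gamma(\theta)}.$$
Informally, $\|\xi\|_\Gamma$ measures the cost of approximating $\xi$ by an integer combination of $\Gamma$.

Both functions are even and subadditive, and $\|\xi\|_\Gamma$ decreases as $\Gamma$ grows. Moreover,
$$\|\xi\|_\Gamma\le T|\xi|,\qquad\|a\|_\Gamma\le1\ \ (a\in\Gamma),\qquad\|\lambda\xi\|_{\lambda\Gamma}\le\max(1,|\lambda|)\|\xi\|_\Gamma.\tag{12}$$

Let $\vartheta$ be the difference of two independent uniform points of the square $[0,T]^2\subset\mathbb C$. Its density is at most $T^{-2}$, and $|\mathbb E\,\mathrm e(\vartheta\xi)|\le C/(T|\xi|)$. For every integer $M\ge1$,
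$$\mathbb P\big(\mathcal N_\Gamma(\vartheta)\le(|\Gamma|+2)/M\big)\ge M^{-|\Gamma|-2}.\tag{13}$$
To see this, divide the range of $\theta\mapsto(\theta/T,(\operatorname{Re}\theta a\bmod1)_{a\in\Gamma})$ into cubes of side $1/M$. The two points fall in the same cube with at least the stated probability.

Now let $v$ be any unit vector with $\|(A-z)v\|\le1/T$. Call $\Sigma\subset[n]$ *$D$-simple* if some $\Gamma$ with $|\Gamma|\le D$ satisfies $\|v_j\|_\Gamma\le e^D$ for all $j\in\Sigma$. The next two statements are deterministic on the events of Lemmas 10 and 12.

**Lemma 13.** If $\Sigma$ is $D_0^2$-simple, then $|\Sigma^c|\ge c_dn$.

*Proof.* Suppose not. We first show that all of $[n]$ is simple.

Start with $S=\Sigma^c$ and a witness $\Gamma$. Each row supplied by Lemma 10 expresses one coordinate of $v_S$ in terms of at most $1+\log n$ coordinates outside $S$. The coefficients lie in $\{-1,z,z^{-1}\}$ and the error is $O(1/T)$. Remove all coordinates so expressed from $S$, and repeat.

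Each round removes at least $|S|/(2\log^3n)$ elements. After $r=O(\log^4n)$ rounds we have $|S|<\log^2n$. By (12), with $\Gamma_r=\bigcup_{|l|\le r}z^l\Gamma$,
$$\|v_j\|_{\Gamma_r}\le e^{D_0^2}(C\log n)^r\qquad(j\notin S).$$

The polynomial $\det(x-A_{SS})$ has coefficients bounded by $e^{\log^3n}$. Since $z\in\mathcal Z(C_0)$, the entries of $(z-A_{SS})^{-1}$ are at most $e^{C\log^9n}$. Solve for $v_S$, and adjoin to $\Gamma_r$ its multiples by these entries. It follows that $[n]$ is $D$-simple for $D=\lceil D_0^3\rceil$. Let $\Gamma$ now denote a witness for this.

Choose $j$ with $|v_j|\ge n^{-1/2}$, and put $V=n^D$. Since $z^lv_j=(A^lv)_j+O((C\log n)^l/T)$, and $A^l$ has integer entries,
$$\|z^lv_j\|_\Gamma\le e^D(C\log n)^{4D}\le V\qquad(l<4D).$$
Let $\varphi(\theta)$ be the average of $\mathrm e(\theta g(z)v_j)$ over polynomials $g$ of degree less than $4D$ with coefficients in $\{0,\dots,V-1\}$. On the event in (13) with $M=V^3$, every term of $\varphi(\vartheta)$ is $1+o(1)$. Expanding the square and using $z\in\mathcal Z(C_0)$ for the off-diagonal terms, we get
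$$\tfrac12V^{-3D-6}\le\mathbb E|\varphi(\vartheta)|^2\le V^{-4D}+C\sqrt n\,e^{C_0(D\log n)^3}/T.$$
This is impossible, because $(D\log n)^3=o(t)$. ∎

**Proposition 14.** Fix $\gamma>0$, and let $\Sigma_0$ be $D_0$-simple. There are $D\ge D_0$, a finite set $\Gamma$, and $B\subset\Sigma_0^c$ such that:

1. $\|v_j\|_\Gamma\le e^D$ for all $j\notin B$;
2. $|B|\ge c_dn$ and $|B\triangle\partial B|\le3\gamma n$;
3. for all but $3\gamma n$ indices $i\in B$, every nonempty $J\subset N_i\cap B$ has $\|\sum_{j\in J}v_j\|_\Gamma>2ne^D$.

*Proof.* Take $h,Q$ from Lemma 12, and let $\delta\le\gamma$ be a sufficiently small constant.

*Step 1: a nearly maximal simple set.* Successively choose a largest $(h+5)^sD_0$-simple set $\Sigma_s\supset\Sigma_{s-1}$. Within $1+1/\delta$ steps, one enlargement adds at most $\delta n$ elements. We thus obtain a $D$-simple $\Sigma\supset\Sigma_0$, with $D_0\le D\le CD_0$, such that no $(h+5)D$-simple superset has more than $\delta n$ additional elements.

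Let $\Gamma$ be a witness for $\Sigma$, and put $B=\Sigma^c$. Then item 1 holds, and Lemma 13 gives $|B|\ge c_dn$.

We use maximality twice. First, the set
$$E=\Big\{i\in B:\Big\|\sum_{j\in N_i\cap B}v_j\Big\|_\Gamma\le2ne^D\Big\}\supset B\setminus\partial B$$
has at most $\delta n$ elements. Indeed, by the row equations, $\Gamma\cup z^{-1}\Gamma$ witnesses that $\Sigma\cup E$ is $2D$-simple.

Second, put $\Gamma'=\bigcup_{0\le l\le h}z^l\Gamma$. For any fixed nonzero $g\in\mathbb Z[x]$ and any $j'$,
$$\#\{j\in B:\|g(z)(v_j-v_{j'})\|_{\Gamma'}\le e^{4D}\}\le\delta n.\tag{14}$$
Here the witness for the enlarged set is $\Gamma\cup g(z)^{-1}\Gamma'\cup\{v_{j'}\}$.

*Step 2: a random character.* Put $\mathcal N=e^{2D}\mathcal N_{\Gamma'}$, and sample $\theta\in\mathbb C$ with density proportional to $e^{-\mathcal N(\theta)}$. By (13), the normalizing integral is at least $T^2e^{-CD^2}$. The integral over $\{\mathcal N>n\}$ is at most $CT^2e^{-n/2}$. Since $D^2=o(n)$, we have $\mathcal N(\theta)\le n$ with probability $1-o(1)$. On this event, (12) gives
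$$\langle\theta z^l\xi\rangle\le Cn^2e^{-D}=o(1/n)\quad\text{whenever }0\le l\le h\text{ and }\|\xi\|_\Gamma\le2ne^D.\tag{15}$$

Suppose instead that $\|\xi\|_{\Gamma'}>e^{4D}$. Then some $\theta_0$ has $\mathcal N(\theta_0)<e^{-2D}\langle\theta_0\xi\rangle$. Translation by $\theta_0$ changes the density by a factor between $e^{-\mathcal N(\theta_0)}$ and $e^{\mathcal N(\theta_0)}$. Therefore
$$|1-\mathrm e(\theta_0\xi)|\,|\mathbb E\,\mathrm e(\theta\xi)|\le2\mathcal N(\theta_0),$$
which gives $|\mathbb E\,\mathrm e(\theta\xi)|\le e^{-2D}$. With (14), this shows that for each fixed nonzero $g\in\mathbb Z[x]$,
$$\mathbb E\Big|\frac1{|B|}\sum_{j\in B}\mathrm e(\theta g(z)v_j)\Big|^2\le\frac\delta{c_d}+o(1).\tag{16}$$

*Step 3: colouring.* Let $y_l(j)$ be the integer nearest to $Q\operatorname{Re}(\theta z^lv_j)$, taken modulo $Q$. Each value of $(y_0,\dots,y_{h-1})$ corresponds to a box of volume $Q^{-h}$ in $(\mathbb R/\mathbb Z)^h$. Majorize the indicator of each box by a trigonometric polynomial of mean at most $\frac32Q^{-h}$.

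These polynomials depend only on $h$ and $Q$. For small $\delta$, (16) therefore supplies a $\theta$ that satisfies both (15) and the first hypothesis of Lemma 12. By (15), $y$ vanishes outside $B$. The second hypothesis follows from the row equations and (15), because the rounding errors total at most $(a_i+1)/2$.

Lemma 12 and the bound $|B\setminus\partial B|\le\gamma n$ now give $|\partial B\setminus B|+|X|\le2\gamma n$. This proves item 2.

If item 3 fails at $i$ with $J=N_i\cap B$, then $i\in E$. If it fails with a proper subset $J$, then $i\in X$ by (15). Since $|E\cup X|\le3\gamma n$, item 3 follows. ∎

### 6.3. Proof of Theorem 2

Fix an integer $k\ge12K$, and take $\gamma$ from Lemma 11. We show that a small least singular value lets us guess $k$ entries of many rows, which is unlikely.

Let $\mathcal R_i$ be the family of sets $N\subset[n]$ with $|N|\le\log n$ such that
$$\Big|\sum_{j\in N}w_j-zw_i\Big|\le2T^{-2}$$
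for every unit vector $w$ with $\|((A-z)w)_{[n]\setminus\{i\}}\|\le T^{-3}$. This family depends only on the rows other than $i$.

Independently of $A$, let $P$ contain each index with probability $D_0/(2n)$. Then $|P|\le D_0$ w.o.p. Let $N_i^*$ be the first member of $\mathcal R_i$, in a fixed ordering, that is contained in $P\cup N_i$. If there is none, put $N_i^*=\emptyset$.

The other rows and $P\cup N_i$ determine $N_i^*$. Given this information, each element of $P\cup N_i$ belongs to $N_i$ independently, with probability at most $2d/D_0$. Hence
$$\mathbb P(|N_i\cap N_i^*|\ge k)\le(2d\log n/D_0)^k=O(t^{-K}).\tag{17}$$

Suppose now that $s_n(A-z)\le T^{-3}$, that $|P|\le D_0$, and that the events of §6.1 hold for $A$ and $A^T$. Choose unit vectors $v,u$ with $\|(A-z)v\|\le T^{-3}$ and $\|(A^T-z)u\|\le T^{-3}$.

Apply Proposition 14 to $v$ with $\Sigma_0=P$, which has the witness $\{v_j:j\in P\}$. This gives $D,\Gamma,B$. Apply it also to $A^T$ and $u$ with $\Sigma_0=\{i:|u_i|\le1/T\}$, which has the empty witness. This gives a set $B'$.

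By Lemma 11, at least $\gamma n$ indices $i\in B\cap B'$ satisfy both item 3 and $|N_i\cap B|\ge k$. Fix such an $i$.

For $w$ as in the definition of $\mathcal R_i$, expanding $u^T(A-z)w$ gives $|u_i|\,|((A-z)w)_i|\le2T^{-3}$. Since $|u_i|>1/T$, we have $N_i\in\mathcal R_i$. So $N_i^*\in\mathcal R_i$ too, and testing with $w=v$ gives
$$\Big|\sum_{j\in N_i}v_j-\sum_{j\in N_i^*}v_j\Big|\le4T^{-2}.$$
Now $N_i^*\setminus N_i\subset P\subset B^c$. By item 1 and (12), the set $J=(N_i\setminus N_i^*)\cap B$ satisfies $\|\sum_{j\in J}v_j\|_\Gamma\le2ne^D$. Item 3 forces $J=\emptyset$, so $|N_i\cap N_i^*|\ge k$.

Thus the event in (17) occurs for at least $\gamma n$ indices. By Markov's inequality, this has probability $O(t^{-K})$. The discarded events also have probability $O(t^{-K})$, since $t\le n$. ∎

## 7. Proof of Theorem 1

If $d\le1$, then $b_R\to0$. The number of nonzero eigenvalues is at most $\operatorname{rank}A_n^R\le|O_R|$. So (11) proves the theorem, with $\mu_d=\delta_0$.

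Let $d>1$. Since $\mu_d$ is a probability measure, it suffices to treat smooth $f$ supported in a disc $\mathbb D$. Put $t=n^{1/4}$, and compare
$$\int f\,d\mu_{A_n}=\frac1{4\pi n}\int_{\mathbb D}\Delta f(z)\,F_\infty(A_n-z)\,dz\quad\text{with}\quad G_n=\frac1{4\pi n}\int_{\mathbb D}\Delta f(z)\,F_{2t}(A_n-z)\,dz.$$
By interlacing, changing one row changes $G_n$ by $O(t/n)$. McDiarmid's inequality gives
$$\mathbb P(|G_n-\mathbb EG_n|>\varepsilon)\le2e^{-c\varepsilon^2\sqrt n}.$$

Given $\delta>0$, choose $C_0$ so that $\mathbb D\setminus\mathcal Z(C_0)$ has area at most $\delta$. By Theorem 2, Fubini's theorem and Markov's inequality, w.o.p. the set $\{z\in\mathbb D:s_n(A_n-z)\le e^{-t}\}$ has area at most $2\delta$.

Outside this set, $0\le F_{2t}-F_\infty\le ne^{-2t}$. On it, we use Cauchy–Schwarz and (2). Here $\Lambda(A_n)=O(1)$ w.o.p., because $A_n$ has at most $2dn$ nonzero entries w.o.p. Hence, w.o.p.,
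$$\Big|\int f\,d\mu_{A_n}-G_n\Big|\le C\sqrt\delta+o(1).$$

So for every $\varepsilon>0$, the integral $\int f\,d\mu_{A_n}$ is within $\varepsilon$ of $\mathbb EG_n$ w.o.p. Convergence in probability, from [SSS] or Corollary 4, forces $\mathbb EG_n\to\int f\,d\mu_d$. This proves the probability bound. Borel–Cantelli, applied to a countable convergence-determining family of test functions, gives almost sure convergence. ∎

## References

* [AGKW] M. Aizenman, F. Germinet, A. Klein, S. Warzel, *On Bernoulli decompositions for random variables, concentration bounds, and spectral localization*, Probab. Theory Related Fields 143 (2009).
* [BC] C. Bordenave, D. Chafaï, *Around the circular law*, Probab. Surv. 9 (2012).
* [BEHW] A. Blumer, A. Ehrenfeucht, D. Haussler, M. Warmuth, *Learnability and the Vapnik–Chervonenkis dimension*, J. ACM 36 (1989).
* [BS] Á. Backhausz, B. Szegedy, *On the almost eigenvectors of random regular graphs*, Ann. Probab. 47 (2019).
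* [CEGHR] A. Coja-Oghlan, A. Ergür, P. Gao, S. Hetterich, M. Rolvien, *The rank of sparse random matrices*, SODA 2020.
* [CZ] S. Coste, Y. Zhu, *The spectral edge of sparse directed Erdős–Rényi graphs*, arXiv:2609.18369.
* [HH] Y. He, J. Huang, *The oriented Kesten–McKay law for random regular digraphs*, arXiv:2609.05297.
* [HS] Y. Han, Z. Song, *A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices*, arXiv:2611.25547.
* [Kl] D. Kleitman, *On a lemma of Littlewood and Offord on the distributions of linear combinations of vectors*, Adv. Math. 5 (1970).
* [PP] J. Park, H. T. Pham, *A proof of the Kahn–Kalai conjecture*, J. Amer. Math. Soc. 37 (2024).
* [RT] M. Rudelson, K. Tikhomirov, *The sparse circular law under minimal assumptions*, Geom. Funct. Anal. 29 (2019).
* [RV] M. Rudelson, R. Vershynin, *The Littlewood–Offord problem and invertibility of random matrices*, Adv. Math. 218 (2008).
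* [Sn] P. Śniady, *Random regularization of Brown spectral measure*, J. Funct. Anal. 193 (2002).
* [SSS] A. Sah, J. Sahasrabudhe, M. Sawhney, *The limiting spectral law for sparse iid matrices*, arXiv:2310.17635.
* [SSZ] R. Shah, N. Srivastava, E. Zeng, *Sparse pseudospectral shattering*, arXiv:2411.19926.
* [TV] T. Tao, V. Vu, *Random matrices: universality of ESDs and the circular law*, Ann. Probab. 38 (2010).
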